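\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Nbass}{N_{\mathrm{bass}}}
\newcommand{\Fdist}{\mathcal{F}_{\mathrm{dist}}(\boldsymbol{B})}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\KL}{KL}

\title{A Short Proof of the Lower Bound for Distributed\\ Nonparametric Estimation under Communication Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When data are spread over machines that can send only short messages, the accuracy of nonparametric estimation depends on the number of bits as well as on the number of observations. Zaman and Szab\'o quantified this in a general minimax lower bound, which they deduced from a strong data processing inequality with exceptional events. We replace that inequality by a coupling. After the likelihood ratios are clipped, a local sample generated from the rescaled majority vote of $K$ independent parameters has exactly the right distribution for each of them. A message of $B$ bits therefore carries only $O(B/K)$ bits about any one of them. The resulting proof is self-contained and gives the same rate, including the logarithms, for arbitrary budgets. It also yields explicit constants and needs a weaker tail condition.
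\end{abstract}

\section{Distributed Estimation}

Large samples are often stored on several machines, and moving them to one place may cost more than analysing them. It is then natural to ask how much accuracy is lost if every machine reports only a short summary.

We study the one-round version of this question. Each of $m$ machines holds $n$ observations, and machine $k$ converts its data into a binary string of length at most $B^{(k)}$, possibly using private randomness. The final estimator sees only these $m$ strings. We write $\Fdist$ for the class of such procedures, where $\boldsymbol B=(B^{(1)},\dots,B^{(m)})$.

Lower bounds for this problem were obtained for parametric models by \citet{zhang}, and for Gaussian nonparametric models by \citet{zhu}, \citet{szabo} and \citet{cai}. The main theorem of \citet{zaman} is a lower bound under abstract conditions on the likelihood ratio, which they apply to density estimation and to Gaussian, binary, Poisson and heteroskedastic regression. The difficult step is to show that a message carries much less information about the parameter than its length would allow. For this they invoke Theorem A.13 of \citet{szabo}, an extension of the quantitative data processing inequalities of \citet{zhang} and \citet{duchi}.

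The closest later work is that of \citet{yuan}. Under somewhat stronger assumptions they determine the rate up to logarithmic factors for all relative sizes of $m$ and $n$, and they allow sequential interaction. Their lower bound combines a generalized tensorization of the strong data processing inequality with a balls-and-bins analysis. Other general methods bound the Fisher information of the messages \citep{barnes} or contract the average discrepancy in Assouad's method \citep{acharya}. Their bounds linear in the budget assume sub-Gaussian scores or likelihood ratios, which the conditions of \citet{zaman} do not provide.

In this paper we prove the theorem of Zaman and Szab\'o without any of these results. The difficult step is reduced to the observation that a single message cannot say much about each of many independent random variables.

Section~\ref{sec:main} contains the assumptions, the theorem and the idea of the proof. Section~\ref{sec:discuss} comments on the scope of the method. The proof is given in Section~\ref{sec:proof}, and the textbook facts it uses are recalled in Section~\ref{sec:aux}.

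\subsection{Notation}
We write $x\gtrsim y$ if $x\ge cy$ for a constant $c>0$ that does not depend on $n$, $m$ or $\boldsymbol B$, and $x\asymp y$ if also $y\gtrsim x$. Logarithms are natural. Entropy, mutual information and Kullback--Leibler divergence are denoted by $H$, $I$ and $\KL$. Further, $H_2(p)=-p\log p-(1-p)\log(1-p)$ and $\TV(P,Q)=\sup_A|P(A)-Q(A)|$.

\section{Main results}\label{sec:main}

The setting is that of \citet{zaman}. The samples $X^{(k)}=(X^{(k)}_1,\dots,X^{(k)}_n)$, $k=1,\dots,m$, consist of $N=nm\ge2$ independent observations with density $p_f$, where $f$ lies in the Besov ball $B^r_{2,2}(L)\subset L_2([0,1])$. The message of machine $k$ is $Y^{(k)}$, and the estimator $\hat f$ is a function of $Y=(Y^{(1)},\dots,Y^{(m)})$. The rate is expressed through the bit adjusted sample size $\Nbass$, which solves
\begin{equation}\label{eq:bass}
\Nbass=\max\Big(n\log N,\ n\sum_{k=1}^m\Big(\frac{B^{(k)}\log N}{\Nbass^{1/(1+2r)}}\wedge1\Big)\Big).
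\end{equation}

\subsection{Lower bounds}

Let $\psi_{j1},\dots,\psi_{jd}$ be orthonormal wavelets with disjoint supports, at a level $j$ with $2^j\asymp d$. The assumptions concern a sieve in $B^r_{2,2}(L)$ of the form
\[
f_\beta=C_0+\eps d^{-r-1/2}\sum_{h=1}^d\beta_h\psi_{jh},\qquad\beta\in\{-1,1\}^d,
\]
where $C_0$ is a shift suited to the model. (The Besov norm of $f_\beta-C_0$ is of order $\eps$.) We denote by $p_\beta$ the density of one observation under $f_\beta$, and by $P_\beta$ and $\E_\beta$ the law and expectation of a local sample $X=(X_1,\dots,X_n)$. Put $W(x,\beta,\beta')=\log\big(p_\beta(x)/p_{\beta'}(x)\big)$, and let $C_1,C_2>0$ be constants.

\begin{assumption}[Expectation control]\label{ass:mean}
$\E_\beta W(X_1,\beta,\beta')\le C_1\eps^2d^{-2r}$ for all $\beta,\beta'$.
\end{assumption}

\begin{assumption}[Decomposable structure]\label{ass:cells}
There is a partition $\chi_1,\dots,\chi_d$ of the sample space such that, under each $p_\beta$, the cell $\chi_h$ has probability $1/d$ and the conditional law on $\chi_h$ depends on $\beta$ only through $\beta_h$.
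\end{assumption}

\begin{assumption}[Tail control]\label{ass:tail}
With $a=C_2\eps d^{-r-1/2}\sqrt{n\log N}$ and
\[
E_h=\Big\{\max_{\beta,\beta'}\sum_{i:\,X_i\in\chi_h}W(X_i,\beta,\beta')\le a\Big\},\qquad
\delta=\max_{h,\beta}P_\beta(E_h^c),
\]
we have $\delta=o(m^{-2}d^{-2})$.
\end{assumption}

As in the original proof, the assumptions are used for $d\asymp\Nbass^{1/(1+2r)}$ and a fixed, sufficiently small $\eps>0$. To be explicit, for a constant $c_0\in(0,1]$ we take
\begin{equation}\label{eq:choice}
d\ge c_0\Nbass^{1/(1+2r)},\qquad \eps^2\le\frac{c_0^{2+2r}}{8(C_1+7C_2^2)}.
\end{equation}

\begin{thm}[\citealp{zaman}, Theorem 1]\label{thm:main}
Under Assumptions \ref{ass:mean}, \ref{ass:cells} and \ref{ass:tail},
\[
\inf_{\hat f\in\Fdist}\ \sup_{f\in B^r_{2,2}(L)}\E_f\|\hat f-f\|_2^2\gtrsim\Nbass^{-\frac{2r}{1+2r}}.
\]
\end{thm}

In Section~\ref{sec:proof} we prove a finite-sample version: under Assumptions \ref{ass:mean} and \ref{ass:cells} and condition \eqref{eq:choice}, every $\hat f\in\Fdist$ satisfies
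\begin{equation}\label{eq:finite}
2^{-d}\sum_\beta\E_{f_\beta}\|\hat f-f_\beta\|_2^2\ \ge\ \eps^2d^{-2r}\Big(\frac14-md\delta\Big).
\end{equation}
This implies Theorem~\ref{thm:main}, and it shows that Assumption~\ref{ass:tail} can be relaxed to $\delta\le1/(8md)$.

The idea is as follows. The likelihood of a local sample is affine in each $\beta_h$. After a small modification its slopes are at most $a$, so it remains a density when $\beta$ is replaced by any point of the larger cube $[-1/a,1/a]^d$. The majority of $K$ fair signs has correlation $\rho\asymp K^{-1/2}$ with each of them. For $K\asymp a^{-2}$, the coordinatewise majority of $K$ independent parameters, divided by $\rho$, therefore fits into this cube. Its conditional mean given any one of the parameters is that parameter. A sample drawn at this point is thus a valid sample for all $K$ parameters at once, and they have to share the bits of the message.

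The resulting contraction factor of order $a^2$ is known for bounded likelihood ratios \citep{zhang,duchi}. Our contribution is its derivation by this coupling, which we have not seen elsewhere, although the ingredients have precedents. \citet{jayram} used the correlation between a majority and its inputs to reduce indexing to the gap Hamming problem. \citet{kamath} showed that the data processing constant from a sum of $K$ iid variables to one summand is at most $1/K$. Representing two distributions with bounded likelihood ratio as degraded versions of a noisy bit is familiar from differential privacy \citep{kairouz}, and truncating a model to obtain a bounded ratio appears in \citet{braverman}. The overall plan of bounding the information in each message in two ways comes from \citet{zhang} and is also that of \citet{zaman}. Our last step is the usual rate--distortion converse for fair bits \citep{cover}.

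\section{Concluding remarks and future work}\label{sec:discuss}

The exceptional events in Assumption~\ref{ass:tail} are removed once, in total variation, and never enter an information inequality. The coupling treats all $d$ coordinates together, so there is no one-dimensional contraction inequality to prove and nothing to tensorize. The distance-based Fano inequality, the volume estimate for Hamming balls and the source coding lemma of the original proof are not needed either.

Since \eqref{eq:finite} concerns a Bayes risk, it extends by conditioning to procedures with shared randomness. We do not revisit the upper bounds of \citet{zaman} or their verification of the assumptions in particular models. Our argument uses that the messages are independent given the parameter, and it would be interesting to find a similar coupling for interactive protocols.

\section{Proof of the minimax distributed lower bound}\label{sec:proof}

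Throughout, $F$ is uniform on $\{-1,1\}^d$ and $v=C_1\eps^2nd^{-2r}$. By \eqref{eq:bass} and \eqref{eq:choice} we have $n\log N\le\Nbass\le(d/c_0)^{1+2r}$, and hence $0<a^2\le C_2^2\eps^2c_0^{-1-2r}<1/3$. Let $P_0=2^{-d}\sum_\beta P_\beta$, with expectation $\E_0$. We first construct the modified model.

\begin{lem}[Clipping]\label{lem:clip}
There are functions $t_1,\dots,t_d$ of the local sample such that
\begin{equation}\label{eq:Q}
dQ_\theta=\prod_{h=1}^d(1+\theta_ht_h)\,dP_0
\end{equation}
is a probability measure for every $\theta\in[-1/a,1/a]^d$, and for every $\beta\in\{-1,1\}^d$,
\[
\TV(P_\beta,Q_\beta)\le d\delta,\qquad\KL(Q_\beta,P_0)\le v/2.
\]
\end{lem}

\begin{proof}
Let the subscripts $\pm$ stand for $\beta=\pm(1,\dots,1)$, and put
\[
\Lambda_h=\sum_{i:\,X_i\in\chi_h}\log\frac{p_+(X_i)}{p_-(X_i)},\qquad s_h=\tanh(\Lambda_h/2).
\]
By Assumption~\ref{ass:cells}, $p_\beta=p_\pm$ on $\chi_h$ when $\beta_h=\pm1$, so $E_h=\{|\Lambda_h|\le a\}$. The divergences in Assumption~\ref{ass:mean} are finite, so $\Lambda_h$ is integrable under every $P_\beta$.

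Let $U\in\{1,\dots,d\}^n$ record the cells of the observations. Its law does not depend on $\beta$. Given $U$, the subsamples in the $d$ cells are independent under $P_\beta$, and the $h$th has one of two laws, selected by $\beta_h$, whose likelihood ratio is $e^{\Lambda_h}$. Under $P_0$ the subsamples are therefore again independent given $U$, and the $h$th follows the average of its two laws. The two laws have densities $1\pm s_h$ with respect to this average, whence
\begin{equation}\label{eq:P}
dP_\beta=\prod_{h=1}^d(1+\beta_hs_h)\,dP_0,\qquad\E_0[s_h\mid U]=0.
\end{equation}
Now set
\[
t_h=s_h\one_{E_h}-\E_0[s_h\one_{E_h}\mid U].
\]
Then $|t_h|\le a$, because $|s_h|\le|\Lambda_h|/2$, and $\E_0t_h^2\le\E_0s_h^2$. Under $P_0$, given $U$, the pairs $(s_h,t_h)$ are independent and centred. So the factors in \eqref{eq:Q} and \eqref{eq:P} are nonnegative, have conditional mean one, and can be integrated out one at a time. In particular, $Q_\theta$ is a probability measure.

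For the first bound, note that $|s_h|\le1$ and $s_h-t_h=s_h\one_{E_h^c}-\E_0[s_h\one_{E_h^c}\mid U]$. Exchanging the factors of \eqref{eq:P} for those of \eqref{eq:Q} one by one gives
\[
\TV(P_\beta,Q_\beta)\le\frac12\sum_h\E_0|s_h-t_h|\le\sum_hP_0(E_h^c)\le d\delta.
\]
For the second, the inequalities $\log(1+x)\le x$ and $s_h^2\le s_h\Lambda_h/2$ give
\[
\KL(Q_\beta,P_0)\le\sum_h\int\beta_ht_h\,dQ_\beta=\sum_h\E_0t_h^2
\le\frac12\sum_h\E_0[s_h\Lambda_h]=\frac14\sum_h(\E_+\Lambda_h-\E_-\Lambda_h).
\]
The last sum equals $\KL(P_+,P_-)+\KL(P_-,P_+)$, which is at most $2v$ by Assumption~\ref{ass:mean}.
\end{proof}

The next lemma is the key step. It uses only the form \eqref{eq:Q} of the model.

\begin{lem}[Majority coupling]\label{lem:major}
Let $X\mid F\sim Q_F$, and let $Z$ be a finitely-valued, possibly randomized, function of $X$. Then $I(F;Z)\le6a^2H(Z)$.
\end{lem}

\begin{proof}
Let $K=\lfloor1/(3a^2)\rfloor\ge1/(6a^2)$ and let $F^1,\dots,F^K$ be independent copies of $F$. With $\sign(0)=0$, define
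\[
S_h=F^1_h+\dots+F^K_h,\qquad\rho=\E|S_1|/K,\qquad\Theta_h=\sign(S_h)/\rho.
\]
H\"older's inequality gives $(\E|S_1|)^2\ge(\E S_1^2)^3/\E S_1^4\ge K^3/(3K^2)$. Hence $\rho^2\ge1/(3K)\ge a^2$, that is, $\Theta\in[-1/a,1/a]^d$. Given $F^1,\dots,F^K$, we may thus draw $X'\sim Q_\Theta$ and compute $Z'$ from $X'$ by the rule that produces $Z$ from $X$.

Fix $\ell\le K$. By symmetry, $\E\Theta_h=0$ and $\E[\Theta_hF^\ell_h]=\E[\Theta_hS_h]/K=1$. As $F_h^\ell$ is a fair sign, this means that $\E[\Theta_h\mid F^\ell_h]=F^\ell_h$. The pairs $(\Theta_h,F^\ell_h)$ are independent across $h$, so the $P_0$-density of $X'$ given $F^\ell$ is
\[
\E\Big[\prod_h\big(1+\Theta_ht_h(x)\big)\,\Big|\,F^\ell\Big]=\prod_h\big(1+F^\ell_ht_h(x)\big).
\]
Thus $(F^\ell,Z')$ has the same law as $(F,Z)$, for every $\ell$. Since the $F^\ell$ are independent, Lemma~\ref{lem:facts}(ii) yields
\[
K\,I(F;Z)=\sum_{\ell=1}^KI(F^\ell;Z')\le I(F^1,\dots,F^K;Z')\le H(Z')=H(Z).\qedhere
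\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:finite} and Theorem~\ref{thm:main}]
Fix a procedure in $\Fdist$ and run it on the clipped model, in which the $m$ local samples are independent with law $Q_F$ given $F$. The budgets still hold almost surely, since $Q_\beta$ is absolutely continuous with respect to $P_0$. For an integer $b\ge0$ there are $1+2+\dots+2^b\le3^b$ strings of length at most $b$, so $H(Y^{(k)})\le B^{(k)}\log3$. Lemma~\ref{lem:major} then gives $I(F;Y^{(k)})\le7a^2B^{(k)}$. Also, $X^{(k)}$ has marginal law $P_0$, so Lemma~\ref{lem:clip} gives $I(F;Y^{(k)})\le I(F;X^{(k)})\le v/2$. Combining the two bounds with Lemma~\ref{lem:facts}(iii), \eqref{eq:bass} and \eqref{eq:choice},
\begin{align*}
I(F;Y)\le\sum_{k=1}^mI(F;Y^{(k)})
&\le(C_1+7C_2^2)\,\eps^2d^{-2r}\,n\sum_{k=1}^m\Big(\frac{B^{(k)}\log N}{d}\wedge1\Big)\\
&\le(C_1+7C_2^2)\,\eps^2d^{-2r}\,\Nbass/c_0\ \le\ d/8.
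\end{align*}

Let $\hat\beta_h=1$ if $\langle\hat f-C_0,\psi_{jh}\rangle\ge0$ and $\hat\beta_h=-1$ otherwise. Let $D\in[0,1]$ be the fraction of indices $h$ with $\hat\beta_h\ne F_h$. By Lemma~\ref{lem:facts}(ii) and (iv) and the concavity of $H_2$,
\[
\frac18\ge\frac1d\sum_hI(F_h;Y)\ge\log2-H_2(\E D).
\]
Since $\log2-H_2(1/4)>0.13$ and $H_2$ increases on $[0,1/2]$, we get $\E D\ge1/4$ in the clipped model.

Returning from $Q_F$ to $P_F$ on all $m$ machines changes the law of $(F,Y)$ by at most $md\delta$ in total variation. Hence $\E D\ge1/4-md\delta$ in the true model. Finally, each wrong sign forces an error of at least $\eps d^{-r-1/2}$ in the corresponding wavelet coefficient, so Bessel's inequality gives $\|\hat f-f_F\|_2^2\ge\eps^2d^{-2r}D$. Taking expectations proves \eqref{eq:finite}. The theorem follows because $md\delta=o(1)$ and $d\asymp\Nbass^{1/(1+2r)}$.
\end{proof}

\section{Auxiliary lemmas}\label{sec:aux}

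The following facts are standard; see Chapter 2 of \citet{cover}.

\begin{lem}\label{lem:facts}
Let $V=(V_1,\dots,V_K)$ and $Z=(Z_1,\dots,Z_m)$ take finitely many values.
\begin{enumerate}
\item[(i)] $I(V;Z)\le H(Z)$, and $H(Z)$ is at most the logarithm of the number of values of $Z$. If $V\to X\to Z$ is a Markov chain, then $I(V;Z)\le I(V;X)$.
\item[(ii)] If $V_1,\dots,V_K$ are independent, then $\sum_\ell I(V_\ell;Z)\le I(V;Z)$.
\item[(iii)] If $Z_1,\dots,Z_m$ are independent given $V$, then $I(V;Z)\le\sum_kI(V;Z_k)$.
\item[(iv)] If $\xi$ is a fair sign and a sign $\hat\xi(Z)$ differs from $\xi$ with probability $p$, then $I(\xi;Z)\ge\log2-H_2(p)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) consists of the basic entropy bounds and the ordinary data processing inequality. For (ii), write $I(V;Z)=\sum_\ell H(V_\ell)-H(V\mid Z)$ and use $H(V\mid Z)\le\sum_\ell H(V_\ell\mid Z)$. For (iii), write $I(V;Z)=H(Z)-\sum_kH(Z_k\mid V)$ and use $H(Z)\le\sum_kH(Z_k)$. For (iv), note that $H(\xi\mid Z)=H(\xi\hat\xi\mid Z)\le H(\xi\hat\xi)=H_2(p)$.
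\end{proof}

\end{document}
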